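\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
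\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[$\mu$-invariants and Hecke fields]{Greenberg's $\mu=0$ conjecture at half of the primes of a Hecke field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight two whose Hecke field has degree $d$. We prove that for every sufficiently large $p$, the analytic cyclotomic $\mu$-invariants of $f$ at the ordinary primes above $p$, weighted by local degree, add up to at most $d/2$. Up to a factor $1+o(1)$, the corresponding bound holds on every tame branch. The best previous constant in place of $1/2$ was about $0.884$, or $0.790$ for forms with complex multiplication. The main step is square-root cancellation, in mean square, for sums of modular symbols over the $(p-1)$-st roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

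\subsection{$\mu$-invariants}
Ferrero and Washington \cite{FW} proved that the $p$-adic $L$-function of a Dirichlet character has $\mu$-invariant zero. Greenberg \cite[Conjecture 1.11]{Gr} predicted the analogous statement for an elliptic curve over $\Q$ with irreducible $p$-torsion, and it is expected for all newforms with irreducible residual representation.

Let $f=\sum a_me(mz)$ be a newform of weight two, level $N$ and arbitrary nebentypus, with Hecke field $\Q_f$. Let $p\nmid 2N$ be a prime and $\omega$ a complex character of $\mu_{p-1}\subset\Z_p^\times$. Put $K=\Q_f(\omega)$. A prime $\pp\mid p$ of $K$ is \emph{ordinary} if $\pp\nmid a_p$. At such a prime the $\omega$-branch of the $p$-adic $L$-function of $f$ has Iwasawa invariants $\mu_\pp(f,\omega)$ and $\lambda_\pp(f,\omega)$, whose definitions are recalled in \S\ref{sec:symbols}. The expectation is that $\mu_\pp(f,\omega)=0$ for all $\omega$ and all ordinary $\pp$ once $p$ is large.

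For $p=2,3$, where there are no roots of unity other than $\pm1$, the analytic conjecture was proved by He and Yan \cite{HY}. For an elliptic curve and large $p$, Chakravarthy \cite{Ch} showed that $\mu\le1$, and Geng and Zhai \cite{GZ} then obtained the following.

\begin{thm}[Geng--Zhai]
If $\Q_f=\Q$, then $\mu_p(f,1)=0$ for all but finitely many ordinary primes $p$.
\end{thm}

When $K\ne\Q$ there may be many primes above $p$. The strongest result in this case is due to Pa\c{s}ol and \c{T}urca\c{s} \cite[Theorem 1 and \S2.1]{PT}.

\begin{thm}[Pa\c{s}ol--\c{T}urca\c{s}]\label{thm:PT}
Let $\rho_f=0.7895\ldots$ if $f$ has complex multiplication, and $\rho_f=0.8839\ldots$ otherwise. For $\eps>0$, all sufficiently large $p$ and all $\omega$,
\[
\sum_{\pp\mid p\ \mathrm{ordinary}}[K_\pp:\Q_p]\,\mu_\pp(f,\omega)\le(\rho_f+\eps)[K:\Q].
\]
\end{thm}

Their constant improves with the order of $\omega$. It reaches $1/2+o(1)$ when this order is $p^{1-o(1)}$ \cite[Theorem 2]{PT}. This gives no gain on the trivial branch, which is the one in Greenberg's conjecture.

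\subsection{Main result}
We obtain the constant $1/2$ on every branch. Theorem \ref{thm:full} is a more complete statement, which includes the non-ordinary primes.

\begin{thm}\label{thm:main}
Let $f$ be a newform of weight two and let $\eps>0$. For all sufficiently large $p$ and all characters $\omega$ of $\mu_{p-1}$,
\[
\sum_{\pp\mid p\ \mathrm{ordinary}}[K_\pp:\Q_p]\,\mu_\pp(f,\omega)\le\Big(\frac12+\eps\Big)[K:\Q].
\]
For $\omega=1$ the inequality holds with $\eps=0$.
\end{thm}

\begin{cor}\label{cor:main}
Let $d=[\Q_f:\Q]$ and let $p$ be sufficiently large in terms of $f$.
\begin{enumerate}
\item[(a)] We have $\mu_\pp(f,1)=0$ at every ordinary prime $\pp\mid p$ of $\Q_f$ of degree greater than $d/2$.
\item[(b)] If all primes above $p$ are ordinary, then the $\mu$-invariant vanishes for at least half of the $d$ embeddings $\Q_f\hookrightarrow\overline\Q_p$.
\end{enumerate}
\end{cor}

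Part (b) applies, for instance, to the twist of an elliptic curve $E/\Q$ by a fixed Dirichlet character, at every large ordinary prime of $E$. Without complex multiplication, Theorem \ref{thm:PT} gives a proportion of about $0.116$ in place of one half.

\begin{rem}
We do not prove the vanishing at \emph{every} prime above $p$. If $\Q_f$ is real quadratic and $p$ splits, one of the two primes remains undecided. The constant $1/2$ reflects square-root cancellation in a sum of $p-1$ terms, so it is the natural limit of an argument based on the typical size of such sums.
\end{rem}

\subsection{About the proof}
Let $q=p^n$. The coefficients of the Mazur--Tate element of level $q$ are the algebraic integers
\[
\theta_n(x)=\sum_{\xi\in\mu_{p-1}}\omega(\xi)\Big[\frac{\xi x}q\Big]^\pm,
\]
where $[\,\cdot\,]^\pm$ is a modular symbol. The sum in Theorem \ref{thm:main} is at most the $p$-adic valuation of the norm of any difference $\theta_n(x)-\theta_n(x')$ with $x\equiv x'\pmod{q/p}$. So we look for a \emph{nonzero} difference whose conjugates have size about $p^{1/2}$. We find one by combining a second moment bound with a lower bound for the probability of non-vanishing. This strategy is that of \cite{GZ}, and the use of the norm is from \cite{PT}.

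The second moment splits into correlations indexed by $\xi\in\mu_{p-1}$, roughly of the form
\[
\sum_{\substack{m,m'\le q\\ m\equiv\xi m'\ (\mathrm{mod}\ q)}}\frac{a_m\overline{a_{m'}}}{mm'}.
\]
For fixed $p$ these are the sums studied by Blomer, Burungale, Michel and Min \cite{BBMM}. Following \cite{BM}, they save a power of $\log q$ by a sieve and the Sato--Tate law. A saving of the same kind underlies \cite{GZ,PT} and accounts for the value of $\rho_f$. We need to save a full factor $p$, for almost all $\xi$, while $\log q$ is an arbitrarily small power of $p$.

To do so we approximate $\xi$ modulo $q$ by a rational number of height at most $\sqrt q$. As in \cite{BM}, the correlation is then a mean over about $q$ points of a Hecke correspondence. The volume of the correspondence can also be about $q$, and so we do not try to prove that the points equidistribute in it. Instead we group the points into packets of size $p^k$. A count of matrices, in the manner of Linnik's basic lemma, bounds the squared $L^2$-density of the packets by $p^{k+O(1)}$. The mean of our function over a \emph{random} packet has second moment about $p^{-k}$, which only balances this loss. The decisive point is that its fourth moment is $O(p^{-k-\kappa})$, where $\kappa\to\infty$ with $k$. This comes from the curvature of M\"obius transformations and the Hal\'asz--Montgomery large values argument.

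The general plan of passing from a density bound to equidistribution along a unipotent direction appears in the work of Lindenstrauss, Mohammadi and Wang \cite{LMW}, which builds on \cite{Ve}. We do not use their theorem.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:roots} shows that there are few small relations among roots of unity modulo $q$. Sections \ref{sec:second} and \ref{sec:long} bound the second moment. In Section \ref{sec:final} we prove the non-vanishing and deduce the main result.

\subsection*{Notations and Definitions}
\begin{itemize}
\item We fix $0<\delta<1/4$. From now on $p$ is sufficiently large in terms of $f$ and $\delta$, and
\[
q=p^n,\qquad p^\delta\le n\le2p^\delta .
\]
In particular $\log q\le\sqrt p$ and $p=q^{o(1)}$. Implied constants may depend on $f$, $\delta$ and other parameters declared to be fixed. They never depend on $p$, $n$ or $\omega$.
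\item We write $e(z)=\exp(2\pi iz)$, and $d(m)$ is the number of positive divisors of $m$. Valuations above $p$ take the value $1$ at $p$.
\item Unless another range is given, $\E_x$ is the mean over $x\in\Z_p^\times$. For $x\in\Z_p$ we regard $x/q$ as an element of $\Q/\Z$.
\item The height of a reduced fraction $u/v$ is $\max(|u|,|v|)$. The absolute logarithmic Weil height is denoted by $h$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular symbols and $p$-adic $L$-functions}\label{sec:symbols}
Put $b_m=a_m/m$. The Ramanujan bound and the prime number theorem for the Rankin--Selberg square give
\begin{equation}\label{eq:coef}
|b_m|\le d(m)m^{-1/2},\qquad \sum_{\substack{M<\ell\le2M\\ \ell\ \mathrm{prime}}}|b_\ell|^2\gg\frac1{\log M}\quad(M\to\infty).
\end{equation}
With $V(t)=te^{-2\pi t}$, set
\[
F(z)=\sum_{m\ge1}b_me(mz),\qquad \phi(x+iy)=yf(x+iy)=\sum_{m\ge1}b_mV(my)e(mx).
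\]
The function $\phi$ is bounded, and
\begin{equation}\label{eq:int}
F(x+iy_0)=2\pi\int_{y_0}^\infty\phi(x+iy)\,\frac{dy}y.
\end{equation}
For $x\in\Q$ let $F(x)$ be the limit as $y_0\to0$. Let $F^*$ be the function $F$ attached to the complex conjugate newform. For $p\nmid x$ and $y>0$, the Fricke involution gives
\begin{equation}\label{eq:afe}
F\Big(\frac xq\Big)=F\Big(\frac xq+iy\Big)+\eps_qF^*\Big(\frac{-(Nx)^{-1}}q+\frac i{Nq^2y}\Big),
\end{equation}
where $|\eps_q|=1$ and $\eps_q$ is independent of $x$ and $y$; see \cite[(4)]{PT}.

By the work of Manin and Shimura (see \cite{Sh,MTT}), there are periods $\Omega_f^\pm$ such that
\[
[x]^\pm=\frac{F(x)\pm F(-x)}{2\Omega_f^\pm}
\]
is an integer of $\Q_f$ for every $x\in\Q$. The periods of the conjugate forms $f^\sigma$ can be chosen so that their symbols are $([x]^\pm)^\sigma$. We fix these periods independently of $p$. Another choice does not affect the invariants below when $p$ is large.

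Take the sign $\pm=\omega(-1)$. For $j\ge0$ and $x\in\Z_p^\times$ put
\[
\theta_j(x)=\sum_{\xi\in\mu_{p-1}}\omega(\xi)\Big[\frac{\xi x}{p^j}\Big]^\pm,\qquad
S(x)=\sum_{\xi\in\mu_{p-1}}\omega(\xi)F\Big(\frac{\xi x}q\Big)=\Omega_f^\pm\,\theta_n(x).
\]
If $\chi_f$ is the nebentypus, the Hecke relation at $p$ reads
\begin{equation}\label{eq:hecke}
\sum_{t\ (\mathrm{mod}\ p)}\theta_{j+2}(x+tp^{j+1})=a_p\theta_{j+1}(x)-\chi_f(p)\theta_j(x).
\end{equation}
At an ordinary prime $\pp$, let $\alpha$ be the unit root of $T^2-a_pT+\chi_f(p)p$. The $\omega$-branch of the $p$-adic $L$-function \cite{MTT} is the measure on $1+p\Z_p$ given by
\begin{equation}\label{eq:measure}
x+p^j\Z_p\longmapsto\alpha^{-j}\big(\theta_j(x)-\chi_f(p)\alpha^{-1}\theta_{j-1}(x)\big)\qquad(j\ge1).
\end{equation}
The least valuation of its values is $\mu_\pp(f,\omega)$. The number of zeros of the associated power series in the open unit disc is $\lambda_\pp(f,\omega)$.

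The following test is a simple form of \cite[Lemma 6]{PT}.

\begin{lem}\label{lem:test}
Let $x\equiv x'\pmod{q/p}$ be units and put $\Delta=\theta_n(x)-\theta_n(x')$.
\begin{enumerate}
\item[(a)] If $\pp$ is ordinary, then $\mu_\pp(f,\omega)\le v_\pp(\Delta)$. If moreover $\pp\nmid\Delta$, then $\lambda_\pp(f,\omega)<q$.
\item[(b)] If $\pp$ is not ordinary and $\pp\nmid\Delta$, then $\theta_{n+2j}\not\equiv0\pmod\pp$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\theta_n(\xi x)=\overline\omega(\xi)\theta_n(x)$, we may assume $x\equiv1\pmod p$. Then $\alpha^{-n}\Delta$ is the difference of two values of \eqref{eq:measure} with $j=n$. This bounds $\mu_\pp$. If $\Delta$ is a unit at $\pp$, the power series is nonzero modulo $(\pp,T^{q/p})$, which bounds $\lambda_\pp$. Part (b) follows from \eqref{eq:hecke} by induction.
\end{proof}

\subsection{Matrix coefficients}
Let $X=\PGL_2(\Q)\backslash\PGL_2(\Aa)$, with its invariant probability measure. Groups act on functions by right translation. Write $\bK=\GL_2(\Z_p)$, and let $\bK(p^j)$ be the principal congruence subgroup of level $p^j$. Put
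\[
\ra(y)=\sm y001,\qquad\rn(t)=\sm1t01,\qquad[z]_j=\sm{p^j}z01\in\GL_2(\Q_p).
\]
A subscript on $\ra$ indicates the place, and $\rn(t)$ is always placed at $p$. In the tree of $\PGL_2(\Q_p)$, the vertex $[z]_j\bK$ corresponds to the ball $z+p^j\Z_p$.

Let $\varphi$ be the adelic lift of $f$. It is right invariant under the group $\bK_1(N)$ of matrices in $\GL_2(\widehat\Z)$ with bottom row $\equiv(0,1)\pmod N$. It has a unitary central character, and it is bounded together with its Lie derivatives. For $y\in\Z_p$ and $\tau>0$,
\begin{equation}\label{eq:lift}
\varphi\big(\ra_\infty(\tau)[y]_n\big)=\phi\Big(\frac{-y+i\tau}q\Big).
\end{equation}
The local representation at $p$ is tempered, so Macdonald's formula gives
\[
\langle\rn(t)\varphi,\varphi\rangle\ll(j+1)p^{-j}\qquad(|t|_p=p^j\ge1).
\]
For fixed $k$ it follows that
\begin{equation}\label{eq:rowsum}
\sum_{t\in p^{-k}\Z_p/\Z_p}|\langle\rn(t)\varphi,\varphi\rangle|\ll1.
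\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(X)$ onto the span of the functions $\chi\circ\det$, where $\chi$ is an idele class character with $\chi^2=1$. For a function invariant under $\GL_2(\Z_\ell)$ at all $\ell\nmid Np$, only $O(1)$ of these characters occur. The next result is a consequence of the bound of Gelbart and Jacquet towards the Ramanujan conjecture; see \cite[\S2.5.1]{MV} and \cite[\S9.1]{Ve}.

\begin{prop}\label{prop:mix}
Let $\Sigma$ be a finite set of primes and let $g\in\prod_{\ell\in\Sigma}\GL_2(\Q_\ell)$. Put $\|g\|=\prod\ell^{d_\ell}$, where $g_\ell$ moves the base vertex of the tree at $\ell$ by the distance $d_\ell$. If $\psi_1,\psi_2\in L^2(X)$ are fixed by a subgroup of index $I$ in $\prod_{\ell\in\Sigma}\GL_2(\Z_\ell)$, then
\[
\langle g\psi_1,\psi_2\rangle-\langle g\Pi\psi_1,\Pi\psi_2\rangle\ll I\,\|g\|^{-1/8}\|\psi_1\|_2\|\psi_2\|_2
\]
with an absolute implied constant.
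\end{prop}

\subsection{Two elementary bounds}
Let $E\in\Z_p$ and $t\ge0$. Since $p$ is odd, Hensel's lemma gives
\begin{equation}\label{eq:sqrt}
\operatorname{meas}\{Y\in\Z_p:Y^2\equiv E\ (\mathrm{mod}\ p^t)\}\le2p^{-t+\min(t,v_p(E))/2}.
\end{equation}
It follows that a polynomial of degree at most two which is nonzero modulo $p$ vanishes modulo $p^t$ on a set of measure at most $2p^{-t/2}$.

The inequality of van der Corput and Landreau \cite{La} states that $d(x)^2\ll\sum d(s)^{c}$ for an absolute constant $c$, the sum being over the divisors $s\le|x|^{1/10}$ of $x$. Let $x$ run over at most $L$ consecutive terms of an arithmetic progression whose terms are coprime to its common difference. Then
\begin{equation}\label{eq:div}
\sum_{0<|x|\le Y}d(x)^2\ll(L+Y^{1/10})(\log2Y)^{O(1)},
\end{equation}
with absolute constants.

\section{Relations among roots of unity}\label{sec:roots}

The two lemmas of this section adapt arguments from \cite[\S3]{GZ}.

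\begin{lem}\label{lem:rank}
Fix $j,c_1,c_2>0$, and let $L\subset\overline\Q_p$ be a number field of degree at most $j$. Let $\cR$ be the set of $\beta\in L$ such that $h(\beta)\le c_1\log p$ and $|\beta-\xi|_p\le q^{-c_2}$ for some $\xi\in\mu_{p-1}$. Then $\cR$ generates a multiplicative group of rank $O(1)$, and $|\cR|\le(\log p)^{O(1)}$. The constants are independent of $L$.
\end{lem}

\begin{proof}
Let $R=\lfloor2/\delta\rfloor+1$ and take $\beta_1,\dots,\beta_R\in\cR$. There are more than $p$ integer vectors in $[0,p^{\delta/2}]^R$. Two of the corresponding monomials in the $\beta_i$ are therefore close to the same root of unity. Their quotient $\beta$ satisfies
\[
|\beta-1|_p\le q^{-c_2},\qquad h(\beta-1)\ll p^{\delta/2}\log p=o(\log q).
\]
If $\beta\neq1$, this contradicts Liouville's inequality $|\beta-1|_p\ge\exp(-jh(\beta-1))$. So the rank is less than $R$.

The height is a norm on this group modulo torsion. By Northcott's theorem the torsion subgroup has size $O(1)$ and all other elements have height $\gg1$. A volume argument now bounds the number of elements of height at most $c_1\log p$ by $O((\log p)^R)$.
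\end{proof}

\begin{lem}\label{lem:linear}
Let $\xi\in\mu_{p-1}$. There are at most $p^\delta$ elements $\xi'\in\mu_{p-1}$ which satisfy a congruence
\[
z\xi'\equiv x+y\xi\pmod q
\]
with integers $|x|,|y|,|z|\le p^9$ and $z\ne0$.
\end{lem}

\begin{proof}
Suppose that there are more. For each $\xi'$ choose one polynomial $l_{\xi'}(T)=(x+yT)/z$, so that $|l_{\xi'}(\xi)-\xi'|_p\le q^{-1/2}$. If two of these are proportional, their ratio is a rational number of height at most $p^{18}$ within $q^{-1/2}$ of $\mu_{p-1}$. By Lemma \ref{lem:rank} we may therefore select at least $p^{\delta/2}$ of the polynomials which are non-constant and pairwise non-proportional.

Let $j=\lfloor2/\delta\rfloor+1$. The selection has more than $p$ subsets of size $j$, so two subsets give the same product of the $\xi'$. The two products of polynomials are distinct by unique factorization. Subtracting them and clearing denominators gives a nonzero $P\in\Z[T]$ of degree at most $j$, with coefficients of size $p^{O(1)}$ and $|P(\xi)|_p\le q^{-1/2}$. Hence $P$ has a root $\beta\in\overline\Q_p$ with $|\beta-\xi|_p\le q^{-1/(3j)}$ and $h(\beta)\ll\log p$.

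For every $\xi'$, the element $l_{\xi'}(\beta)\in\Q(\beta)$ has Weil height $O(\log p)$ and lies within $q^{-1/(4j)}$ of $\xi'$. These elements are distinct, which contradicts Lemma \ref{lem:rank}.
\end{proof}

\section{Second moment on a tame branch}\label{sec:second}

\subsection{The second moment result}

\begin{thm}\label{thm:second}
For every character $\omega$ of $\mu_{p-1}$ we have $\E_x|S(x)|^2\ll p^{1+3\delta}$.
\end{thm}

We deduce this from a bound for the correlations
\[
\cC(\xi,\tau)=\E_x\,\phi\Big(\frac{x+i\tau}q\Big)\overline{\phi\Big(\frac{\xi x+i\tau}q\Big)}.
\]

\begin{prop}\label{prop:corr}
There is an absolute constant $c_0$ with the following property. Suppose that $\xi\in\Z_p^\times$ is not within $q^{-1/2}$ of any rational number of height at most $p^{c_0}$. Then $\cC(\xi,\tau)\ll p^{-1}$ for all $\tau\ge N^{-1/2}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:second}]
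By Lemma \ref{lem:rank}, the hypothesis of Proposition \ref{prop:corr} fails for only $(\log p)^{O(1)}$ elements of $\mu_{p-1}$. For these we use the trivial bound $\cC(\xi,\tau)\ll1$. Thus
\[
\E_x\Big|\sum_\xi\omega(\xi)\phi\Big(\frac{\xi x+i\tau}q\Big)\Big|^2\le(p-1)\sum_\xi|\cC(\xi,\tau)|\ll p(\log p)^{O(1)}.
\]
Apply \eqref{eq:afe} with $y=1/(\sqrt Nq)$. The second term has the same shape as the first, with $f$ and $\omega$ conjugated. In both terms we insert \eqref{eq:int} and use Minkowski's inequality over $N^{-1/2}\le\tau\le q^2$; larger $\tau$ contribute $O(1)$. This gives $\E_x|S(x)|^2\ll p(\log p)^{O(1)}(\log q)^2$.
\end{proof}

\subsection{Rational approximation}\label{sec:approx}
We begin the proof of Proposition \ref{prop:corr}. We shall take $c_0\ge9$. By the pigeonhole principle there are integers $u_0,v_0$, not both zero, with
\[
u_0\equiv\xi v_0\pmod q,\qquad|u_0|,|v_0|\le\sqrt q.
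\]
Both are nonzero, and they have the same $p$-adic valuation $\nu_0\le n/2$. Write $r=u_0/v_0=u/v$ in lowest terms, and put
\[
H=\max(|u|,|v|),\qquad\eta=\xi/r,\qquad\nu=\max\big(0,\,n-v_p(\eta-1)\big).
\]
Then $p\nmid uv$ and $\nu\le\nu_0$. Together with the hypothesis on $\xi$, this gives
\begin{equation}\label{eq:H}
H>p^{c_0},\qquad Hp^\nu\le\sqrt q.
\end{equation}

\subsection{Short sums}
Suppose that $\tau\ge p^2\sqrt q$, and insert the Fourier expansion of $\phi$. The frequencies $m\ge pq/(2\tau)$ contribute $O(qe^{-p})$, which is negligible. A pair of smaller frequencies survives the mean over $x$ only if $m\equiv\xi m'\pmod{q/p}$. In that case $v_0m-u_0m'$ is a multiple of $q/p$ of absolute value less than $q/p$, so $vm=um'$. By \eqref{eq:coef},
\[
\cC(\xi,\tau)\ll qe^{-p}+\sum_{t\le q}|b_{|u|t}b_{|v|t}|\ll qe^{-p}+H^{-1/3}(\log q)^4\ll p^{-1}.
\]

\section{Analysis of the long sums}\label{sec:long}

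It remains to prove Proposition \ref{prop:corr} in the range
\begin{equation}\label{eq:range}
N^{-1/2}\le\tau\le p^2\sqrt q.
\end{equation}
Fix an integer $k\ge1$. For $g\in\GL_2(\Aa)$ define a function on $\Z/p^k\Z$ by $\varphi_g(z)=\varphi(g[z]_k)$. We give $\Z/p^k\Z$ its probability measure and put
\[
\Phi(g,g')=\langle\varphi_g,\varphi_{g'}\rangle,\qquad\mathcal M_k=\int_X\int_X|\Phi(g,g')|^4\,dg\,dg'.
\]
If $\gamma\in\bK$ is upper triangular modulo $p$, it permutes $\Z/p^k\Z$ by its M\"obius action, and
\begin{equation}\label{eq:equiv}
\varphi_{g\gamma}(z)=\varphi_g(\gamma z).
\end{equation}

\subsection{The key bound}

\begin{prop}\label{prop:key}
Fix an integer $\kappa\ge1$, and put
\[
l=4\kappa+2,\qquad s=3\kappa+3l,\qquad k(\kappa)=49s+4\kappa.
\]
For $k=k(\kappa)$ we have $\mathcal M_k\ll p^{-k-\kappa}$.
\end{prop}

\begin{proof}
\emph{The second moment.} We have
\[
\int_X\varphi_g(z)\overline{\varphi_g(z')}\,dg=\big\langle\rn((z-z')/p^k)\varphi,\varphi\big\rangle .
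\]
By \eqref{eq:rowsum} and Schur's test, every function $G$ on $\Z/p^k\Z$ satisfies
\begin{equation}\label{eq:schur}
\int_X|\langle G,\varphi_{g'}\rangle|^2\,dg'\ll p^{-k}\|G\|^2.
\end{equation}

\emph{A decomposition.} For $b,\alpha\in\Z/p^s\Z$, let $P_{b,\alpha}$ be the orthogonal projection onto the functions $G$ which are supported on $z\equiv b\pmod{p^s}$ and satisfy $G(z+p^{k-s})=e(\alpha/p^s)G(z)$. These $p^{2s}$ projections are mutually orthogonal and sum to the identity. We claim that, outside a set of $g\in X$ of measure $O(p^{-\kappa})$,
\begin{equation}\label{eq:flat}
\|P_{b,\alpha}\varphi_g\|^2\ll p^{-2s}\qquad\text{for all }b,\alpha.
\end{equation}
Put
\[
\psi_\alpha=\big|\E_{t\ (\mathrm{mod}\ p^s)}\,e(-\alpha t/p^s)\,\rn(t/p^s)\varphi\big|^2,
\]
so that
\[
\|P_{b,\alpha}\varphi_g\|^2=p^{-s}\,\E_{t\in p^{s-k}\Z_p}\,\psi_\alpha\big(g[b]_k\rn(t)\big).
\]
The function $\psi_\alpha$ is bounded, non-negative and $\bK(p^{2s})$-invariant. By \eqref{eq:rowsum} its integral is $O(p^{-s})$, so $\Pi\psi_\alpha\ll p^{-s}$ pointwise. Since $\|\rn(t)\|=\max(1,|t|_p)^2$, Proposition \ref{prop:mix} gives
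\[
\big\|\E_{t\in p^{s-k}\Z_p}\,\rn(t)(\psi_\alpha-\Pi\psi_\alpha)\big\|_2^2\ll p^{8s-(k-s)/4}.
\]
Apply Chebyshev's inequality at the level $p^{-s}$ and sum over $b,\alpha$. The exceptional set has measure $\ll p^{12s-(k-s)/4}=p^{-\kappa}$, as claimed. Since $\Phi$ is bounded, \eqref{eq:schur} shows that the exceptional $g$ contribute $O(p^{-k-\kappa})$ to $\mathcal M_k$.

\emph{Large values.} Fix $g$ satisfying \eqref{eq:flat}. For a given $g'$ put
\[
c_{b,\alpha}=\langle P_{b,\alpha}\varphi_g,\varphi_{g'}\rangle,\qquad\sigma(g')=\sum_{b,\alpha}|c_{b,\alpha}|^2.
\]
By \eqref{eq:flat} and \eqref{eq:schur} respectively,
\begin{equation}\label{eq:sigma}
\sigma(g')\ll p^{-2s},\qquad\int_X\sigma(g')\,dg'\ll p^{-k}.
\end{equation}
For a polynomial $Q(z)=Q_0+Q_1z+Q_2z^2$ with $0\le Q_i<p^s$, the matrix
\[
\gamma_Q=\begin{pmatrix}1+p^{k-s}Q_1&p^{k-s}Q_0\\-p^{k-s}Q_2&1\end{pmatrix}\in\bK
\]
acts on $\Z/p^k\Z$ by $z\mapsto z+p^{k-s}Q(z)$, because $k\ge2s$. Hence \eqref{eq:equiv} gives
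\[
\Phi(g,g'\gamma_Q)=\sum_{b,\alpha}c_{b,\alpha}\,e\big(-\alpha Q(b)/p^s\big).
\]
Let $\cQ$ be the set of $Q$ for which this exceeds $p^{-\kappa}$ in absolute value. Sum over $\cQ$ with suitable unimodular coefficients, apply the Cauchy--Schwarz inequality in $(b,\alpha)$, and execute the sum over $\alpha$. We find
\[
p^{-2\kappa}|\cQ|^2\le\sigma(g')\,p^s\sum_{Q,Q'\in\cQ}\#\{b\in\Z/p^s\Z:Q(b)\equiv Q'(b)\ (\mathrm{mod}\ p^s)\}.
\]
Given $Q$, there are $p^{3l}$ polynomials $Q'$ congruent to $Q$ coefficientwise modulo $p^{s-l}$. For every other $Q'$ the number of $b$ is at most $2p^{s-l/2}$, by the remark after \eqref{eq:sqrt}. Therefore
\[
p^{-2\kappa}|\cQ|\le\sigma(g')\,p^{2s}\big(p^{3l}+2p^{-l/2}|\cQ|\big).
\]
As $l/2=2\kappa+1$, the first bound in \eqref{eq:sigma} lets us absorb the last term on the left. We obtain
\[
p^{-3s}|\cQ|\ll p^{2\kappa+3l-s}\sigma(g')=p^{-\kappa}\sigma(g'),
\]
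and consequently
\[
\E_Q|\Phi(g,g'\gamma_Q)|^4\ll p^{-2\kappa}\,\E_Q|\Phi(g,g'\gamma_Q)|^2+p^{-\kappa}\sigma(g').
\]
Integrate over $g'$, using the invariance of the measure, \eqref{eq:schur} and \eqref{eq:sigma}. This gives $\int_X|\Phi(g,g')|^4dg'\ll p^{-k-\kappa}$, which completes the proof.
\end{proof}

\subsection{Passing to a Hecke correspondence}
We keep the notation of \S\ref{sec:approx}. The next proposition is proved in this subsection and the following one.

\begin{prop}\label{prop:transfer}
There is an absolute constant $c$, which we take to be a positive integer, with the following property. Fix $k\ge1$. Put $\nu^*=0$ if $\nu>k$, and $\nu^*=\nu$ otherwise. In the range \eqref{eq:range},
\[
|\cC(\xi,\tau)|^4\ll p^{-4}+p^{k+4\nu^*+c}\big(\mathcal M_k+H^{-1/8}\big).
\]
\end{prop}

In its proof, every exponent written $O(1)$ is absolute. In particular it is independent of $k$ and $c_0$.

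Let $\rho\in\GL_2(\Aa)$ have component $1$ at $p$ and $\ra(1/r)$ at every other place. Put $\beta=[1]_{n-k}$ and
\[
\Psi(g)=\Phi\big(g\beta,\ g\rho\,\ra_p(\eta)\beta\big),\qquad g_y=\ra_\infty(\tau)\ra_p(y)\quad(y\in\Z_p^\times).
\]
Left invariance under $\ra(1/r)\in\GL_2(\Q)$ gives
\[
\varphi(\ra_\infty(\tau)[\xi y]_n)=\varphi(\ra_\infty(\tau)\rho\,[\eta y]_n).
\]
Moreover $\ra_p(y)\beta[z]_k\in[y(1+p^{n-k}z)]_n\bK$. By \eqref{eq:lift} we therefore have
\begin{equation}\label{eq:CPsi}
\cC(\xi,\tau)=\E_y\Psi(g_y).
\end{equation}

\begin{lem}\label{lem:heckeeq}
We have $\int_X|\Psi|^4\ll\mathcal M_k+H^{-1/8}$.
\end{lem}

\begin{proof}
For $\mathbf z\in(\Z/p^k\Z)^4$ put $\psi_{\mathbf z}(g)=\varphi_g(z_1)\varphi_g(z_2)\overline{\varphi_g(z_3)\varphi_g(z_4)}$. This is a bounded function on $X$, and $|\Phi(g,g')|^4=\E_{\mathbf z}\psi_{\mathbf z}(g)\overline{\psi_{\mathbf z}(g')}$. Apply Proposition \ref{prop:mix} at the primes dividing $uv$. There $\psi_{\mathbf z}$ has bounded level, and the component of $\rho$ has size $|uv|\ge H$. Thus
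\[
\int_X|\Psi|^4=\E_{\mathbf z}\big\langle\beta\psi_{\mathbf z},\ \rho\,\ra_p(\eta)\beta\psi_{\mathbf z}\big\rangle\ll\E_{\mathbf z}\|\Pi\psi_{\mathbf z}\|_2^2+H^{-1/8}.
\]
For each of the $O(1)$ characters $\chi$ that occur,
\[
\E_{\mathbf z}|\langle\psi_{\mathbf z},\chi\circ\det\rangle|^2=\int_X\int_X|\Phi(g,g')|^4\chi(\det gg')\,dg\,dg'\le\mathcal M_k.\qedhere
\]
\end{proof}

Next we choose a compact open subgroup $J\subset\GL_2(\Q_p)$, and a subgroup $J'\subset J$ under which $\Psi$ is right invariant.

\emph{Case I: $\nu>k$.} Let $J=[1]_n\bK[1]_n^{-1}\cap[\eta]_n\bK[\eta]_n^{-1}$. This group fixes a path of length $2\nu$ in the tree, and it preserves the balls $1+q\Z_p$ and $\eta+q\Z_p$. Let $J'$ be the subgroup which fixes all the vertices $[y]_n\bK$ and $[\eta y]_n\bK$ with $y\equiv1\pmod{p^{n-k}}$. Then $\Psi$ is $J'$-invariant.

To bound the index, move the path to $\Z_p\subset\dots\subset p^{-2\nu}\Z_p$. Then $J$ becomes the group of $\gamma=\sm ABCD\in\bK$ with $p^{2\nu}\mid C$. The first family of vertices becomes the balls $t+\Z_p$ with $|t|_p\le p^k$. Since
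\[
\gamma t-t=\frac{B+(A-D)t-Ct^2}{Ct+D},
\]
these are fixed whenever $A\equiv D\pmod{p^k}$. Conjugation by $\sm01{p^{2\nu}}0$ reverses the path and exchanges $A$ and $D$, so the same condition suffices for the second family. Hence $[J:J']\le p^k$. In this case put $n'=n$ and $Z=Hp^\nu$.

\emph{Case II: $\nu\le k$.} Let $\beta^{-1}J\beta$ be the group of matrices in $\bK$ which are upper triangular modulo $p$. Then $J$ preserves the ball $1+p^{n-k}\Z_p$. Let $J'=\beta\bK(p^{\nu+1})\beta^{-1}$, so that $[J:J']\le p^{4\nu+4}$. The element $\beta^{-1}\ra_p(\eta)\beta$ lies in $\bK(p^{k-\nu})$, so it commutes with $\bK(p^{\nu+1})$ modulo $\bK(p^k)$. By \eqref{eq:equiv}, $\Psi$ is $J'$-invariant. In this case put $n'=n-k$ and $Z=H$.

In both cases $Z\le\sqrt q$, by \eqref{eq:H}. Let $\mathcal B\subset\GL_2(\R)$ be the set of matrices
\[
\begin{pmatrix}1+t_1&t_2\\t_3&1\end{pmatrix},\qquad|t_1|\le\frac1p,\quad|t_2|\le\frac{\min(1,|r|^{-1})}p,\quad|t_3|\le\frac{\min(1,|r|)}p.
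\]
Both $\mathcal B$ and $\ra(r)\mathcal B\,\ra(r)^{-1}$ lie within $O(1/p)$ of the identity. Let $U$ be the part of $\bK_1(N)\cap\rho\bK_1(N)\rho^{-1}$ away from $p$. Its index in $\prod_{\ell\ne p}\GL_2(\Z_\ell)$ is $O(|uv|\log q)$. Let $\cU$ be the image of $\mathcal B\,UJ$ in $\PGL_2(\Aa)$. Since $|uv|\max(|r|,|r|^{-1})=H^2$, we have
\begin{equation}\label{eq:vol}
\vol\cU\gg p^{-O(1)}Z^{-2}.
\end{equation}

Put $\Psi^*(g)=\max_{j\in J}|\Psi(gj)|$. Then $|\Psi(g)|\le\Psi^*(gg')+O(1/p)$ for all $g'\in\cU$. Define a probability density on $X$ by
\[
\cD(g)=\frac1{\vol\cU}\,\E_y\sum_{\gamma\in\PGL_2(\Q)}\mathbf 1_{\cU}(g_y^{-1}\gamma g).
\]
By \eqref{eq:CPsi} and unfolding, $|\cC(\xi,\tau)|^2\ll p^{-2}+\int_X\cD\,(\Psi^*)^2$. The Cauchy--Schwarz inequality now gives
\[
|\cC(\xi,\tau)|^4\ll p^{-4}+\|\cD\|_2^2\,[J:J']\int_X|\Psi|^4.
\]
Proposition \ref{prop:transfer} follows from this, Lemma \ref{lem:heckeeq} and the next lemma.

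\subsection{Counting matrices}

\begin{lem}
We have $\|\cD\|_2^2\ll p^{\,n-n'+O(1)}$.
\end{lem}

\begin{proof}
Unfolding gives
\[
\|\cD\|_2^2\le\frac1{\vol\cU}\,\E_y\E_{y'}\,\#\{\gamma\in\PGL_2(\Q):g_{y'}^{-1}\gamma g_y\in\cU\cU^{-1}\}.
\]
A matrix counted here maps the ball $y+p^{n'}\Z_p$ onto $y'+p^{n'}\Z_p$. So $\gamma$ and $y$ determine $y'$ modulo $p^{n'}$. Let $m(\gamma)$ be the measure of the set of $y$ that occur with $\gamma$. By \eqref{eq:vol} it suffices to prove
\begin{equation}\label{eq:count}
\sum_\gamma m(\gamma)\ll p^{O(1)}q/Z^2.
\end{equation}

\emph{Local conditions.} Represent $\gamma$ by a primitive integer matrix $\sm ABCD$. The conditions at the primes other than $p$ show that $\pm\det\gamma$ is a power of $p$, that $v\mid B$, and that $u\mid C$. The determinant is positive by the condition at infinity. Since $\gamma$ maps a ball of units onto a ball of units of the same radius, there is $l\ge0$ with
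\begin{equation}\label{eq:l}
\det\gamma=p^{2l},\qquad v_p(Cy+D)=v_p(Ay+B)=l.
\end{equation}
The condition at infinity then gives
\begin{equation}\label{eq:size}
|A|\asymp|D|\asymp p^l,\qquad B/v\ll\tau p^l/H,\qquad C/u\ll p^l/(\tau H).
\end{equation}

In Case I, $\gamma$ also maps $\eta y+q\Z_p$ onto $\eta y'+q\Z_p$. Hence $v_p(C\eta y+D)=l$ and $\gamma(\eta y)\equiv\eta\gamma(y)\pmod q$. A direct calculation shows that
\[
\gamma(\eta y)-\eta\gamma(y)=\frac{(1-\eta)P(y)}{(C\eta y+D)(Cy+D)},\qquad P(y)=\eta ACy^2+(1+\eta)BCy+BD.
\]
Since $v_p(1-\eta)=n-\nu$, in Case I we have the additional condition
\begin{equation}\label{eq:P}
P(y)\equiv0\pmod{p^{2l+\nu}}.
\end{equation}

\emph{The terms with $l=0$.} Here \eqref{eq:size} forces $C=0$, because $\tau\gg1$ and $H$ is large. So $|A|=|D|=1$. In Case I, \eqref{eq:P} also gives $p^\nu\mid B$. In both cases the number of matrices is $\ll1+\tau/Z\ll p^2q/Z^2$, by \eqref{eq:range} and $Z\le\sqrt q$.

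\emph{The terms with $l\ge1$.} By \eqref{eq:l}, the reduction of $\gamma$ modulo $p$ has rank one and kills the vector $(y,1)^t$. The same argument applied to the adjugate shows that its image is spanned by $(y',1)^t$. It is therefore a nonzero multiple of $\sm{y'}{-yy'}1{-y}$, and all four entries of $\gamma$ are prime to $p$.

Write $BC=uvt$, so that $0<|t|\ll p^{2l}/H^2$. Given $l$ and $t$, there are $O(d(t)\,d(p^{2l}+uvt))$ matrices. By the Cauchy--Schwarz inequality and \eqref{eq:div}, the number of matrices with given $l$, and with $t$ in a given class modulo $p^j$, is
\begin{equation}\label{eq:matrices}
\ll p^{O(1)}\big(p^{2l-j}H^{-2}+p^{l/5}\big).
\end{equation}
Here we used $\log q\le\sqrt p$.

In Case II, \eqref{eq:l} gives $v_p(y+D/C)=l$, so $m(\gamma)\ll p^{-l}$. Also $l<n'$, because the pole $-D/C$ is not in $y+p^{n'}\Z_p$. Taking $j=0$ in \eqref{eq:matrices} and summing over $l$ gives \eqref{eq:count}.

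In Case I we have $y\equiv\eta y\equiv-D/C\pmod{p^l}$, so $l\le n-\nu$. The polynomial $P$ has unit leading coefficient and discriminant
\[
E=BC\big((1-\eta)^2BC-4\eta p^{2l}\big).
\]
Put $j=\min(\nu,v_p(E)-2l)\ge0$. If $l<n-\nu$, then $j=0$. If $l=n-\nu$, the value of $j$ confines $t$ to one class modulo $p^j$. Completing the square in \eqref{eq:P} and using \eqref{eq:sqrt}, we get $m(\gamma)\ll p^{-l-\nu+j/2}$. The total contribution is therefore
\[
\ll p^{O(1)}\sum_{l\le n-\nu}\ \sum_{j\le\nu}p^{-l-\nu+j/2}\big(p^{2l-j}H^{-2}+p^{l/5}\big)\ll p^{O(1)}\Big(\frac q{H^2p^{2\nu}}+1\Big).
\]
This proves \eqref{eq:count}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}
Let $c$ be as in Proposition \ref{prop:transfer}. In the notation of Proposition \ref{prop:key}, put
\[
\kappa_1=c+4,\quad k_1=k(\kappa_1),\quad\kappa_2=\kappa_1+4k_1,\quad k_2=k(\kappa_2),\quad c_0=8(k_2+\kappa_2).
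\]
These constants are absolute. If $\nu>k_1$, take $(k,\kappa)=(k_1,\kappa_1)$; then $\nu^*=0$. Otherwise take $(k,\kappa)=(k_2,\kappa_2)$; then $\nu^*\le k_1$. In both cases $\kappa\ge4\nu^*+c+4$. Proposition \ref{prop:key} and \eqref{eq:H} give $\mathcal M_k+H^{-1/8}\ll p^{-k-\kappa}$. Proposition \ref{prop:transfer} now yields $|\cC(\xi,\tau)|^4\ll p^{-4}$. \qed

\section{Vanishing of $\mu$-invariants}\label{sec:final}

Choose $x\in\Z_p^\times$ and $t\in\Z/p\Z$ uniformly and independently, and put
\[
\Delta(x,t)=\theta_n(x)-\theta_n\big(x(1+tq/p)\big).
\]
This is an algebraic integer in $K$.

\subsection{Non-vanishing of the differences}
As in \cite{GZ}, we detect nonzero values by correlating with a short Fourier sum.

\begin{prop}\label{prop:nonvan}
The probability that $\Delta(x,t)\ne0$ is $\gg p^{-9\delta}$.
\end{prop}

\begin{proof}
\emph{Removing some Euler factors.} Let $\cR$ be the set of positive rational numbers of height at most $p^{12}$ which are congruent modulo $q/p$ to an element of $\mu_{p-1}$. By Lemma \ref{lem:rank} they generate a group of bounded rank. So there is a product $M$ of $O(1)$ distinct primes, different from $p$, such that every element of $\cR$ other than $1$ has nonzero valuation at a prime dividing $M$. Define numbers $c_s$, for $s\mid M^2$, by the identity of Dirichlet polynomials
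\[
\sum_sc_ss^{-z}=\prod_{\ell\mid M}\big(1-b_\ell\ell^{-z}+\chi_f(\ell)\ell^{-1-2z}\big).
\]
There are $O(1)$ of them, and $c_s\ll s^{-1/2}$. The Dirichlet convolution of $(c_s)$ with $(b_m)$ equals $b_m$ if $(m,M)=1$, and is zero otherwise. Put
\[
F^\natural(x/q)=\sum_sc_sF(sx/q),\qquad S^\natural(x)=\sum_sc_sS(sx).
\]

\emph{Fourier coefficients.} Let $R(j)=\E_xe(jx/q)$. This depends only on $v_p(j)$ and vanishes unless $q/p$ divides $j$. Also $R(0)=1$. We claim that for $j\in\Z_p^\times$,
\[
\E_xF(x/q)e(-jx/q)=\sum_{m\le q^{1/4}}b_mR(m-j)+O(q^{-1/10}).
\]
Indeed, take $y=q^{-3/2}$ in \eqref{eq:afe}. In the first term, the frequencies $m>q^{1/4}$ with $m\equiv j\pmod{q/p}$ contribute at most $q^{-1/8+o(1)}$. The second term produces Kloosterman sums modulo $q$ in which one argument is a unit. These are at most $d(q)\sqrt q$ in absolute value \cite[Corollary 11.12]{IK}, so this term contributes at most $q^{-1/4+o(1)}$.

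The sum over $m$ has at most one nonzero term. Apply the formula with $j/s$ in place of $j$, and discard the $O(1)$ terms with $sm>p^{12}$. We obtain
\begin{equation}\label{eq:fourier}
\E_xF^\natural(x/q)e(-jx/q)=\sum_{\substack{m'\le p^{12}\\(m',M)=1}}b_{m'}R(m'-j)+O(p^{-4}).
\end{equation}

\emph{The test function.} Put $w_m=b_mV(m/p^3)$ if $1\le m\le p^4$ and $(m,pM)=1$, and $w_m=0$ otherwise. Define
\[
w(x)=\sum_mw_me(mx),\qquad W(x)=\sum_{\xi\in\mu_{p-1}}\omega(\xi)\,w(\xi x/q).
\]
By \eqref{eq:coef}, $|w_m|\le p^{-3/2+o(1)}$ and $\sum|w_m|\le p^{3/2+o(1)}$. Moreover $w$ is bounded. Indeed, up to a negligible tail it is obtained from $\phi(x+ip^{-3})$ by subtracting, for each of the $O(1)$ primes $\ell\mid pM$ in turn, the mean over translations by multiples of $1/\ell$.

We compute the correlation of $S^\natural$ and $W$ by \eqref{eq:fourier}. The error terms add up to $o(1)$. A main term requires $\xi m'\equiv\xi'm\pmod{q/p}$, with $\xi,\xi'\in\mu_{p-1}$ and $(mm',M)=1$. Then $m/m'\in\cR$, so $m=m'$ and $\xi=\xi'$. By \eqref{eq:coef},
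\begin{equation}\label{eq:lower}
\big|\E_xS^\natural(x)\overline{W(x)}\big|=(p-1)\sum_{\substack{m\le p^4\\(m,pM)=1}}|b_m|^2V(m/p^3)+o(1)\gg\frac p{\log p}.
\end{equation}

\emph{The fourth moment.} We claim that
\begin{equation}\label{eq:fourth}
\E_x|W(x)|^4\ll p^{2+2\delta}.
\end{equation}
By positivity we may average over all $x$ modulo $q$. Expand the fourth power as a sum over $(\xi_1,\dots,\xi_4)\in\mu_{p-1}^4$. Each quadruple contributes $O(1)$, since $w$ is bounded. Its contribution is also a sum of terms of size at most $p^{-6+o(1)}$, indexed by the solutions of
\[
\xi_1m_1+\xi_2m_2\equiv\xi_3m_3+\xi_4m_4\pmod q,\qquad1\le m_i\le p^4.
\]
If all solutions are proportional, there are at most $p^4$ of them. All such quadruples together contribute at most $p^{2+o(1)}$. Otherwise two solutions have a nonzero $2\times2$ minor. By elimination, two of the $\xi_i$ are expressed in terms of the other two by congruences as in Lemma \ref{lem:linear}, after division by one of the latter. So there are $O(p^{2+2\delta})$ quadruples of this kind, and \eqref{eq:fourth} follows.

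\emph{Conclusion.} Put $\Delta^\natural(x,t)=\sum_sc_s\Delta(sx,t)$. All frequencies of $W$ are prime to $p$, so the mean of $W(x(1+tq/p))$ over $t$ is zero. Hence
\[
\E_xS^\natural(x)\overline{W(x)}=\Omega_f^\pm\,\E_{x,t}\,\Delta^\natural(x,t)\overline{W(x)}.
\]
Combine \eqref{eq:lower} with H\"older's inequality, Theorem \ref{thm:second} and \eqref{eq:fourth}. This gives
\[
\frac p{\log p}\ll\|\Delta^\natural\|_2\,\|W\|_4\,\Pr(\Delta^\natural\ne0)^{1/4}\ll p^{1+2\delta}\Pr(\Delta^\natural\ne0)^{1/4}.
\]
Finally $\Pr(\Delta^\natural\ne0)\ll\Pr(\Delta\ne0)$, because there are only $O(1)$ values of $s$.
\end{proof}

\subsection{The main result}

\begin{prop}\label{prop:small}
For every $\omega$, some value $\Delta=\Delta(x,t)$ satisfies
\[
0<|N_{K/\Q}\Delta|\le p^{(1/2+7\delta)[K:\Q]}.
\]
\end{prop}

\begin{proof}
For an embedding $\sigma$ of $K$, the conjugate $\Delta(x,t)^\sigma$ is the corresponding difference for the pair $(f^\sigma,\omega^\sigma)$. There are finitely many forms $f^\sigma$, and Theorem \ref{thm:second} is uniform in the character. Hence
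\[
\E_{x,t}\,\frac1{[K:\Q]}\sum_\sigma|\Delta(x,t)^\sigma|^2\ll p^{1+3\delta}.
\]
By Proposition \ref{prop:nonvan}, some nonzero value has mean square $O(p^{1+12\delta})$ over the embeddings. Now use the inequality between the arithmetic and geometric means.
\end{proof}

\begin{thm}\label{thm:full}
Let $f$ be a newform of weight two and let $\eps>0$. For all sufficiently large $p$ and all $\omega$, the inequality of Theorem \ref{thm:main} holds. Moreover, for each $i\in\{0,1\}$ there is a set $\mathcal S_i$ of primes of $K$ above $p$ such that
\[
\sum_{\pp\in\mathcal S_i}[K_\pp:\Q_p]\ge\Big(\frac12-\eps\Big)[K:\Q]
\]
and the following hold.
\begin{enumerate}
\item[(a)] If $\pp\in\mathcal S_i$ is ordinary, then $\mu_\pp(f,\omega)=0$ and $\lambda_\pp(f,\omega)<\exp(p^\eps)$.
\item[(b)] If $\pp\in\mathcal S_i$ is not ordinary, then the Mazur--Tate element $\theta_j$ is nonzero modulo $\pp$ for all $j\ge p^\eps$ with $j\equiv i\pmod2$.
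\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\eps<1$. Take $\delta=\eps/7$, choose $n\equiv i\pmod2$, and let $\Delta$ be as in Proposition \ref{prop:small}. Then
\[
\sum_{\pp\mid p}[K_\pp:\Q_p]\,v_\pp(\Delta)=v_p(N_{K/\Q}\Delta)\le\Big(\frac12+\eps\Big)[K:\Q].
\]
The first assertion follows from Lemma \ref{lem:test}(a).

Let $\mathcal S_i$ consist of the primes above $p$ which do not divide $\Delta$. A large prime $p$ is unramified in $\Q_f$ and in $\Q(\omega)$, hence in $K$. So $v_\pp(\Delta)\ge1$ outside $\mathcal S_i$, which gives the lower bound for the degrees. Statements (a) and (b) follow from Lemma \ref{lem:test}.
\end{proof}

For $\omega=1$, the left side of the inequality in Theorem \ref{thm:main} is an integer and $[K:\Q]=d$ is fixed. Taking $\eps<1/(2d)$ shows that it is at most $d/2$. This completes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:main} follows, since for large $p$ a nonzero $\mu$-invariant is at least $1$.

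\end{document}
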